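\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\title{Excitable mechanical lattice: from the solitary pulse to a criterion and a sharp rate for pulse-train regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent simulations of a boundary-driven spring--block lattice with cubic friction indicate that periodic spike patterns become evenly spaced as they propagate, whereas aperiodic patterns do not. We give a rigorous theory of this effect for the same lattice and friction law, for every coupling strength, small inertia and widely separated spikes. We first construct the solitary pulse and find its speed and wake. Regularization is then decided by the damping ratio $\zeta$ of the rest state. For $\zeta>1$, every spike is transmitted to arbitrary distance, small oscillations die out exponentially, and every train with a mean interval becomes evenly spaced in mean square, whether it is periodic or not. The convergence is exponential for periodic patterns. For independent random intervals, the variance at unit $N$ is of exact order $N^{-2/3}$. For $\zeta<1$, these conclusions hold in certain windows of intervals. In other windows, small periodic irregularities grow and persist at all distances.
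\end{abstract}

\section{Introduction}
In an excitable medium all pulses have nearly the same shape, so a signal is carried by their timing. Propagation alters this timing, because each pulse travels in the wake of its predecessor. The usual description is kinematic: the speed of a pulse is taken to be a function of the preceding interval \cite{MR}. From a formal derivation of this kind, Elphick, Meron, Rinzel and Spiegel \cite{EMRS} predicted that monotone recovery selects a single stable train, while oscillatory recovery allows many. Kinematic equations have also been applied to random intervals \cite{Hor}. Rigorous results on interacting pulses and modulated wave trains mostly concern parabolic equations; see, for example, \cite{ZM,DSSS,ACRS}.

The Burridge--Knopoff chain with an $N$-shaped friction law is a mechanical excitable medium \cite{CHP}. Morales, James and Tonnelier \cite{MJT} observed its solitary pulses numerically and analyzed their existence for a piecewise linear law. Recently, Prabith, Theocharis, Barbay and Terrien \cite{PTBT} simulated the chain with a cubic law under boundary forcing. They found that small-amplitude oscillations (SAOs) are suppressed and that periodic mixed-mode patterns approach uniform spacing. They also concluded that a lack of periodicity prevents complete regularization, even in long lattices. Three questions remain. Does the lattice with cubic friction have an exact pulse? When does regularization occur? Is periodicity really needed?

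We answer these questions for small inertia and long intervals. Theorem~\ref{pulse} constructs the pulse. Theorem~\ref{reg} proves regularization without periodicity and finds the exact decay exponent for random input. Theorem~\ref{fail} shows that an underdamped lattice can fail to regularize even a pattern of two spikes. The kinematic description is derived from the lattice equations, with error bounds valid at all distances. No spectral hypothesis or numerical evidence is used.

Several tools are borrowed. The Riccati scaling at a fold and the first integral in Appendix~\ref{A} are classical \cite{KS}. The superposition of pulses follows the approach of \cite{Lin,ZM}. The reduced dynamics need not obey a comparison principle, so we use the idea that one entropy inequality controls a convex conservation law \cite{Pan,DOW,LO}, together with weighted relative entropies \cite{KV}. The exponent $2/3$ is the one found by Burgers for his equation with white-noise data \cite{Bur}.

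Section~\ref{S2} describes the lattice and its pulse. Section~\ref{S3} treats pulse trains, and Sec.~\ref{S4} summarizes the results and their limits. The longer derivations are in the appendices.

\section{Excitable mechanical lattice and its solitary pulse}\label{S2}
With displacements measured from the rest state, the lattice of \cite{PTBT} is
\begin{equation}\label{lat}
\gamma\ddot u_j+\varphi(\dot u_j)+u_j=\beta(u_{j+1}-2u_j+u_{j-1}).
\end{equation}
Here $\varphi(v)=\mu(v_p)-\mu(v_p-v)$ and $\mu(v)=4.8v^3-10.1v^2+5.8v$. This form holds while the masses are slower than the plate, $\dot u_j<v_p$, as they are in all solutions below.

\subsection{Excitability characteristics}
Put $a=v_p-1>0$, $k=4.3$ and $\mu_*(v)=kv^2-4.8v^3$. Then
\[
\varphi(v)=\mu_*(-a)-\mu_*(v-a)=b_0v-(k+14.4a)v^2+4.8v^3,\qquad b_0=8.6a+14.4a^2 .
\]
The folds of $\mu_*$ are at $0$ and $v_2=43/72$. Jumps from them land at $v_1=43/48$ and $v_3=v_2-v_1$, respectively. The damping ratio of the rest state is
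\[
\zeta=\frac{b_0}{2\sqrt\gamma}.
\]
Throughout, we fix $\beta>0$ and $\zeta>0$ with $\zeta\ne1$, and take $\gamma$ sufficiently small. Thus $a=O(\sqrt\gamma)$. We write $\lambda_0=-\zeta+\sqrt{\zeta^2-1}$ and $\kappa_0=-\Re\lambda_0$. The letters $c,C$ denote positive constants.

\subsection{The pulse and its wake}
Let $\omega_0\approx1.986$ be the first positive zero of the solution of $A''=-xA$, $A(0)=1$, $A'(0)=0$. Define
\[
d_0=\omega_0\,\gamma^{2/3}(k\beta v_1)^{-1/3}.
\]

\begin{theorem}\label{pulse}
For small $\gamma$, Eq.~\eqref{lat} on $\mathbb Z$ has a solution $u_j=U(t-jd)$ with $U(\pm\infty)=0$. Let $V=U'$. As $\gamma\to0$, we have $d/d_0\to1$ and $\max V\to v_1$. Ahead of the pulse, $U(s)=O(e^{2s/d})$ as $s\to-\infty$. Behind it,
\begin{equation}\label{wake}
V(s)=\Re(c_Ve^{\lambda s})+O(e^{-\kappa_1s}),\qquad \lambda=-\kappa+i\omega,\quad \kappa<\kappa_1<2\kappa,
\end{equation}
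where $c_V\ne0$ and $\sqrt\gamma\,\lambda\to\lambda_0$. Both estimates may be differentiated. If $\zeta>1$, then $\lambda$ and $c_V$ are real and negative.
\end{theorem}

The proof is in Appendix~\ref{A}. We next perturb the shape at unit $j$ by $\xi_j(s)$ and the delay between units $j-1$ and $j$ by $e_j$. With $X_j=(\xi_j,e_j)$ and $b(s)=\varphi'(V(s))$, the linearized operator is
\begin{align*}
(\mathcal LX)_j={}&\gamma\xi_j''+b\xi_j'+(1+2\beta)\xi_j\\
&-\beta(\xi_{j-1}+e_jV)(s+d)-\beta(\xi_{j+1}-e_{j+1}V)(s-d),\qquad j\ge1 .
\end{align*}
We impose $\xi_0=0$ and the phase conditions $\int_0^d\xi_j\,ds=0$. Let $C_w^r$ be the space of $C^r$ functions whose derivatives of order at most $r$ are $O(w)$, where
\[
w(s)=\min\{e^{3s/(2d)},\,e^{-0.9\kappa s}\}.
\]

\begin{proposition}\label{lin}
For small $\gamma$, $\mathcal L$ is an isomorphism from bounded sequences in $C_w^2\times\mathbb R$ satisfying the phase conditions onto bounded sequences in $C_w^0$. For some $\alpha>0$, its inverse is uniformly bounded for all weights in $j$ whose consecutive ratios lie in $[e^{-2\alpha},e^{2\alpha}]$.

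The $j$-independent problem, without boundary, is also invertible. Its solution for the source $F_\lambda=-(b-b_0)e^{\lambda s}$ has $e=-\Gamma$ with $\Re\Gamma>0$.
\end{proposition}

This is proved in Appendix~\ref{B}. The interaction of successive pulses will be governed by
\[
f_\infty(y)=\Re(Ke^{\lambda y}),\qquad K=-\Gamma c_V\ne0 .
\]
Call a compact interval $J$ \emph{regularizing} if $f_\infty'<0$ and $f_\infty''\ne0$ on $J$. For $\zeta>1$ we have $f_\infty=Ke^{-\kappa y}$ with $K>0$, so \emph{every compact interval is regularizing}. For $\zeta<1$, $f_\infty$ is a damped sinusoid. Each of its periods contains both regularizing intervals and points where $f_\infty'>0$.

\section{Pulse propagation under boundary driving}\label{S3}
We now fix $\gamma$ and consider Eq.~\eqref{lat} for $j\ge1$ and $t\in\mathbb R$. The boundary unit performs the mixed-mode motion
\begin{equation}\label{input}
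u_0(t)=\sum_{n\in\mathbb Z}U(t-t_0^n)+\sigma_0(t),\qquad |\sigma_0|\le\delta .
\end{equation}
The continuous function $\sigma_0$ accounts for SAOs and for distortions of the spikes. We denote the $n$th firing time of unit $j$ by $t_j^n$, and the intervals by $I_j^n=t_j^n-t_j^{n-1}$. Let $T$ be a large reference interval, chosen as a multiple of $2\pi/\omega$ if $\zeta<1$. Put $p=e^{-\kappa T}$.

\begin{theorem}\label{reg}
Let $J$ be regularizing and $0<\eta<1$. There is $\delta>0$ such that the following holds for all large $T$. For every input \eqref{input} with $I_0^n\in T+J$, the lattice has a solution satisfying, for all $j\ge1$, $n$ and $t$,
\begin{equation}\label{shape}
\Big|\dot u_j(t)-\sum_nV(t-t_j^n)\Big|\le C\big(p^{0.8}+\delta e^{-\alpha j}\big)
\end{equation}
and $\operatorname{dist}(I_j^n,T+J)\le\eta$. It has the following properties.
\begin{enumerate}
\item[(a)] If the input is periodic, with $q\ge2$ spikes per period and mean interval $\bar I$, then
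\[
\limsup_{N\to\infty}\frac1N\log\max_n|I_N^n-\bar I|\le-(1-\eta)\,p\,|f_\infty'(\bar I-T)|\Big(1-\cos\frac{2\pi}q\Big).
\]
\item[(b)] If $t_0^n/n\to\bar I$ as $|n|\to\infty$, then for every $R>0$,
\[
\lim_{N\to\infty}\frac1N\sum_{|n|\le RN}(I_N^n-\bar I)^2=0 .
\]
\item[(c)] If $\sigma_0=0$ and the $I_0^n$ are independent, identically distributed and nonconstant, with mean $\bar I$, then for all large $N$,
\[
c\,(pN)^{-2/3}\le \mathbb E(I_N^n-\bar I)^2\le C\,(pN)^{-2/3}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fail}
Let $\zeta<1$ and $f_\infty'(\bar y)>0$. The function $f_\infty(\bar y+z)-f_\infty(\bar y-z)$ has a first positive zero $z_*$. Fix $0<z_{\rm in}<z_{\rm out}<z_*$, and take $\delta$ small and $T$ large. For a periodic two-spike input with intervals $T+\bar y\pm z_{\rm in}$, the lattice has a periodic solution satisfying \eqref{shape}. Its intervals at unit $N$ are $T+\bar y\pm z_N$, with $z_N\ge z_{\rm out}$ for all large $N$.
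\end{theorem}

\subsection{Equation for the firing times}
We do not yet know that the pulses stay apart, so we first truncate the intervals. Fix a compact interval $J_2$ and let $\hat I$ be the point of $T+J_2$ nearest to $I$. Set
\[
M_j^n=\sup_m e^{-\alpha|m-n|}\,|I_j^m-I_j^{m-1}|.
\]

\begin{proposition}\label{kin}
Let $\delta$ be small and $T$ large. There is a function $f$, tending to $f_\infty$ in $C^2(J_2)$ as $T\to\infty$, with the following property. Each input with intervals in $T+J_2$ determines times $t_j^n$ such that, for $j\ge1$,
\begin{align}
|t_j^n-t_{j-1}^n-d|&\le C(p^{0.8}+\delta e^{-\alpha j}),\label{k1}\\
|t_{j+1}^n-t_j^n-d-pf(\hat I_j^n-T)|&\le Cp^{1.2}M_j^n+Ce^{-\alpha j}.\label{k2}
\end{align}
If all $I_j^n$ lie in $T+J_2$, these are the firing times of an exact solution satisfying \eqref{shape}. The construction is measurable and commutes with time translation and with shifts of $n$.
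\end{proposition}

The proof is in Appendix~\ref{C}. Put $j_*=\lceil p^{-1/2}\rceil$ and introduce the slow distance $\tau=p(j-j_*)$. Let $h^n(\tau)=t_j^n-jd-nT$, interpolated linearly between units. With $\nabla h^n=h^n-h^{n-1}$, the variable $y^n=\nabla h^n$ equals $I_j^n-T$.

By \eqref{k1}, the first $j_*$ units change $h^n$ by only $O(\delta+p^{0.3})$. Beyond them, and while $y$ stays in $J_2$, Eq.~\eqref{k2} gives
\begin{equation}\label{ode}
\dot h^n=f(y^n)+r^n,\qquad |r^n|\le\varepsilon\Big(\sup_me^{-\alpha|m-n|}|\nabla y^m|+e^{-\tau/\varepsilon}\Big),\qquad \varepsilon=Cp^{0.2}.
\end{equation}
A dot now means $d/d\tau$. The interpolation error is included in $r$, because one step changes $y^n$ by $O(pM_j^n+e^{-\alpha j})$.

\subsection{Transmission to arbitrary distance}
Let $J_1$ and $J_2$ be the closed $\eta$- and $2\eta$-neighborhoods of $J$. Decrease $\eta$ so that $J_2$ is regularizing. Replacing $h$ by $-h$ and $f(y)$ by $-f(-y)$ if necessary, we may assume $f'\le-c$ and $c\le f''\le C$ on $J_2$, uniformly in $T$. Define
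\[
f^*(\nu)=\max_{y\in J_2}\{\nu y-f(y)\},\qquad (S_Lh)^n=\sup_m\Big\{h^m-Lf^*\Big(\frac{m-n}L\Big)\Big\}.
\]
The following approximate Hopf--Lax formula is proved in Appendix~\ref{D}.

\begin{lemma}\label{HL}
If $L$ is large and $y\in J_1$ on $[\tau_0,\tau_0+L]$, then
\[
-CL^{3/4}\le h(\tau_0+L)-S_Lh(\tau_0)\le CL^{1/3}.
\]
\end{lemma}

Suppose that $y\in J_1$ on $[0,\tau]$. We show that $y(\tau)$ is within $\eta/2$ of $J$. Fix a large number $L_0$.

First consider the system with $r=0$. It is monotone, so it preserves bounds on $y$. The quantity $\dot y^n=\nabla f(y)^n$ satisfies
\[
\ddot y^n\le|f'(y^{n-1})|(\dot y^{n-1}-\dot y^n)-c(\dot y^n)^2 .
\]
After a distance $L_0$ we therefore have $\dot y^n\le1/(cL_0)$, which is the Oleinik-type bound $\nabla y\ge-C/L_0$. Over this distance, restoring $r$ changes $y$ by at most $\varepsilon e^{CL_0}$. For small $\delta$ and $\varepsilon$ this settles the case $\tau\le L_0$. It also gives $\nabla^2h(\tau)\ge-C/L_0$ when $\tau\ge L_0$.

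For $\tau\ge L_0$, set $\ell_i=2^{-i}\tau$, stopping when $L_0\le\ell_i<2L_0$. Let $H_i=S_{\ell_i}h(\tau-\ell_i)$. Lemma~\ref{HL} and the bound $(f^*)''\le C$ give
\[
|H_i-h(\tau)|\le C\ell_i^{3/4},\qquad \nabla^2H_i\ge-C/\ell_i .
\]
Hence, for every integer $m\ge1$,
\[
H_{i+1}^{n+1}-H_{i+1}^n\le\frac{H_{i+1}^{n+m}-H_{i+1}^n}m+\frac{Cm}{\ell_i}
\le\sup\nabla H_i+\frac{C\ell_i^{3/4}}m+\frac{Cm}{\ell_i}.
\]
Choosing $m=\lceil\ell_i^{7/8}\rceil$ gives $\sup\nabla H_{i+1}\le\sup\nabla H_i+C\ell_i^{-1/8}$. Backward differences give the corresponding lower bound. The same step leads from the last $H_i$ to $h(\tau)$.

Since $S_L$ is monotone and commutes with shifts and with adding constants, $\nabla H_0$ lies between $\inf y(0)$ and $\sup y(0)$. Summing over $i$,
\[
\operatorname{dist}(y^n(\tau),J)\le C(L_0^{-1/8}+\delta+p^{0.3}).
\]
We choose $L_0$ large, then $\delta$ small and $T$ large, so that this is below $\eta/2$. As $\dot y$ is bounded, $y$ can never leave $J_1$. The truncation is therefore inactive, which proves the first assertion of Theorem~\ref{reg}.

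\subsection{Periodic patterns at the boundary}
Let $\bar y=\bar I-T$, $z^n=y^n-\bar y$ and $Q(y,\bar y)=\int_{\bar y}^y(s-\bar y)f'(s)\,ds$. Then
\begin{equation}\label{id}
z^n\nabla f(y)^n=Q(y^n,\bar y)-Q(y^{n-1},\bar y)+\int_{y^{n-1}}^{y^n}(y^n-s)f'(s)\,ds .
\end{equation}
For periodic input, $y$ and $r$ are $q$-periodic in $n$. Denote the average over a period by $\langle\cdot\rangle$, so that $\langle z\rangle=0$. Equations \eqref{ode} and \eqref{id}, with summation by parts, give
\begin{equation}\label{en}
\tfrac12\tfrac d{d\tau}\langle z^2\rangle\le-\big(\tfrac12\min|f'|-C\varepsilon\big)\langle(\nabla y)^2\rangle+Ce^{-2\tau/\varepsilon}.
\end{equation}
The minimum is taken between the current extreme values of $y$. Since $\langle(\nabla y)^2\rangle\ge2(1-\cos(2\pi/q))\langle z^2\rangle$, we obtain $z\to0$. The minimum then tends to $|f'(\bar y)|$, and part (a) follows.

\subsection{Aperiodic patterns at the boundary}
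Put $\Psi^n=h^n-n\bar y-\tau f(\bar y)$ and $f_{\bar y}^*(\nu)=f^*(\nu)-\nu\bar y+f(\bar y)$. With $\Delta=\nu-f'(\bar y)$,
\begin{equation}\label{pen}
c\min\{\Delta^2,|\Delta|\}\le f_{\bar y}^*(\nu)\le C\Delta^2 .
\end{equation}
Lemma~\ref{HL} holds for $\Psi$ with $f^*$ replaced by $f^*_{\bar y}$.

\begin{proof}[Proof of part (b)]
By assumption, $\Psi^n(0)=o(|n|)$. The supremum defining $S_L$ is attained at $|m-n|\le CL$. Lemma~\ref{HL} and \eqref{pen} thus give $\sup_{\tau\le L}|\Psi^n(\tau)|\le o(1)(L+|n|)$ as $L\to\infty$.

Fix a large $A$ and set $G^n=\exp[(A\Psi^n-|n|)/L]$. For large $L$ and $\tau\le L$,
\[
\tfrac12e^{-2|n|/L}\le G^n\le2e^{-|n|/(2L)}.
\]
Let $E=L^{-1}\sum Gz^2$. Apply \eqref{E1} with $\Lambda=A/L$ and $\varsigma=\varsigma_0=1/L$. By the Cauchy--Schwarz inequality, $L\dot E\le C-cAE^2$ on $[L/2,L]$. Hence $E(L)\le CA^{-1/2}$. Since $A$ is arbitrary, the claim follows.
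\end{proof}

\begin{proof}[Proof of part (c)]
Take $t_0^0=0$. The sequences $y$ and $r$ are stationary in $n$, and $\mathbb Ez=0$. The sequence $\Psi^n(0)$ differs from the centered random walk $Z^n=t_0^n-n\bar I$ by a bounded stationary sequence.

Equation~\eqref{en} holds with expectations in place of averages. Thus $\mathcal V(\tau)=\mathbb Ez^2+Ce^{-\tau}$ is nonincreasing, and
\begin{equation}\label{r}
\int_L^{2L}\mathbb E|r|\,d\tau\le C\sqrt{L\mathcal V(L)} .
\end{equation}
The mean $\mathcal M(\tau)=\mathbb E\Psi^n(\tau)$ does not depend on $n$. By convexity,
\begin{equation}\label{drift}
c\,\mathbb Ez^2-\mathbb E|r|\le\dot{\mathcal M}\le C\,\mathbb Ez^2+\mathbb E|r| .
\end{equation}

For the upper bound, apply Lemma~\ref{HL} at $n=\lfloor-Lf'(\bar y)\rfloor$:
\[
\mathcal M(L)\le CL^{1/3}+\mathbb E\sup_m\big[Z^m-c\min\{m^2/L,|m|\}\big]\le CL^{1/3}.
\]
The last step follows from Hoeffding's maximal inequality. On the block $|m|\asymp2^iL^{2/3}$, the walk has scale $2^{i/2}L^{1/3}$ and the penalty is at least $c2^iL^{1/3}$, so the contributions are summable.

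Now let $B=\sup_{1\le\ell\le L}\ell^{2/3}\mathcal V(\ell)$. Integrating \eqref{drift}, summing \eqref{r} dyadically and using monotonicity gives $B\le C+C\sqrt B$. Therefore
\begin{equation}\label{up}
\mathcal V(L)\le CL^{-2/3},\qquad\int_0^L\mathbb E|r|\,d\tau\le CL^{1/6}.
\end{equation}

For the lower bound, apply \eqref{poi} with the two speeds $\nu_\pm=f'(\bar y)\pm\theta L^{-1/3}$. Let $m_\pm=\lfloor n_1+\nu_\pm L\rfloor$. The Poisson averages of $Z$ differ from $Z^{m_\pm}$ by $O(L^{1/4})$ in mean. By stationarity and \eqref{up}, the terms containing $r$ have mean $O(L^{1/6})$. The central limit theorem then gives
\[
\mathcal M(L)\ge\mathbb E\max\{Z^{m_+},Z^{m_-}\}-C\theta^2L^{1/3}-CL^{1/4}
\ge(c\sqrt\theta-C\theta^2)L^{1/3}-CL^{1/4}.
\]
Fix $\theta$ small. By \eqref{drift} and \eqref{up}, $\int_0^L\mathcal V\ge c_1L^{1/3}$ for large $L$. For small fixed $\theta_1$, the interval $[0,\theta_1L]$ contributes at most half of this, again by \eqref{up}. Monotonicity yields $L\mathcal V(\theta_1L)\ge c_1L^{1/3}/2$, as required.
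\end{proof}

\subsection{Failure of regularization in the underdamped lattice}
\begin{proof}[Proof of Theorem~\ref{fail}]
The function $\Phi(z)=f_\infty(\bar y+z)-f_\infty(\bar y-z)$ is positive for small $z>0$. Its first term decays, while its second oscillates with growing amplitude. Hence $z_*$ exists, and $\Phi(z_{\max})<0$ for some $z_{\max}>z_*$.

Apply Proposition~\ref{kin} with $J_2=[\bar y-z_{\max}-1,\bar y+z_{\max}+1]$. By periodicity, $y^n=\bar y+(-1)^nz$. Equation~\eqref{ode} gives $\dot z=\Phi(z)+o(1)$, uniformly as $T\to\infty$. Initially $z\in[z_{\rm in}/2,z_{\max}]$. It increases at a rate bounded below on $[z_{\rm in}/2,z_{\rm out}]$ and cannot cross $z_{\max}$. The truncation is thus inactive, and eventually $z\ge z_{\rm out}$.
\end{proof}

\section{Conclusions}\label{S4}
For small inertia, the lattice regularizes all widely separated patterns with a mean interval when the rest state is overdamped, that is, when
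\[
(v_p-1)(14.4v_p-5.8)>2\sqrt\gamma .
\]
It fails to do so under the reverse inequality. Periodicity affects the rate of regularization but is not needed for it. For independent intervals the standard deviation decays only like $N^{-1/3}$, so visible irregularity is to be expected in a lattice of moderate length.

The theorems concern a semi-infinite lattice whose boundary motion is prescribed for all times, with long intervals of bounded spread. They do not treat start-up transients, the critical case $\zeta=1$, the generation of patterns by sinusoidal forcing, or the deletion of closely spaced spikes. The required smallness of $\gamma$ is not quantified. The values $\gamma=0.15$ and $v_p=1.05$ of \cite{PTBT} give $\zeta\approx0.60$. This suggests that windows without regularization exist there too, but we have not proved it for those values.

\appendix
\section{Construction of the pulse}\label{A}
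In this appendix we prove Theorem~\ref{pulse}. Write $\Delta_dU(s)=U(s+d)-2U(s)+U(s-d)$. The profile must solve
\begin{equation}\label{prof}
\gamma V'+\varphi(V)+U=g,\qquad U'=V,
\end{equation}
with $g=\beta\Delta_dU$. We prescribe $g$, solve \eqref{prof}, and seek a fixed point.

The singular orbit jumps at $s=0$ from $V=0$ to $v_1$ and follows $U=\mu_*(V)$ to the fold $v_2$. It jumps to $v_3$ at a time $S_0$ and reaches the origin at a finite time $S_2$. Fix $S_1\in(S_0,S_2)$ and a small $\vartheta>0$. Let $\mathcal K$ be the set of pairs $(g_1,d)$ such that $g_1$ is $4\beta$-Lipschitz and
\[
|d/d_0-1|\le\sqrt\vartheta,\qquad |g_1(s)|\le d_0\min\{3\beta,\vartheta e^{3s/d_0}\},\qquad |g_1|\le\vartheta\gamma\ \text{ on }[S_1,\infty).
\]
This set is convex and is compact for locally uniform convergence. Take $g=\beta v_1(d-|s|)_++g_1$. Below, $o(1)$ refers to $\gamma\to0$, uniformly on $\mathcal K$.

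\paragraph{Trigger.} Put $x=s/d_0$ and $W=kd_0V/\gamma$. While $W$ is bounded,
\[
W_x=W^2+\frac{\omega_0^3\,g}{\beta v_1d_0}+o(1)\Big(|W|+\int_{-\infty}^x|W|\Big).
\]
A contraction argument on $x\le-2$ gives a unique solution with $W=O(e^{3x})$. The constant is at most $C\sup e^{-3x}|g_1|/d_0$.

Without the error term, the substitution $W=-A_x/A$ gives $A_{xx}=-\omega_0^3gA/(\beta v_1d_0)$ with $A(-\infty)=1$. For the ramp $g=\beta v_1(s+d)_+$, the first zero of $A$ is simple and lies at $s=d_0-d$. On $x\le2\sqrt\vartheta$, our $g$ differs from this ramp by $O(\vartheta d_0)$ in $L^1((1+|x|)dx)$. Hence $W$ reaches any large fixed value $R$ at
\begin{equation}\label{fire}
s=d_0-d+d_0\,[O(\vartheta+R^{-1})+o(1)].
\end{equation}

\paragraph{Jumps.} At the front put $\hat V=V-a$, and at the back put $\hat V=v_2+a-V$. Since $\mu_*(v_2)-\mu_*(v_2-v)=\mu_*(v)$, both cases take the form
\begin{equation}\label{jump}
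P:=\gamma\hat V'=\mu_*(\hat V)+Y,\qquad Y=\pm(g-U)+\text{const},\quad |Y'|\le C .
\end{equation}
Suppose that $Y=O(d_0)$ when $\hat V=R\gamma/(kd_0)$, as is true at the front. We call the time interval in which $\hat V$ then rises to $v_1-\gamma^{1/3}$ a \emph{layer}. In a layer, $P\asymp\hat V^2(v_1-\hat V)$. Its duration is therefore $\gamma\int d\hat V/P=d_0[O(R^{-1})+o(1)]$.

Afterwards $V$ follows the attracting branch of $U=\mu_*(V)$ to within $o(1)$. Indeed, $g=o(1)$ and $U'$ is bounded, while at a fixed small distance from the branch $V'$ points toward it with size $c/\gamma$.

Let $s_b$ be the first time at which $V$ falls to $v_2+a$. At that time $Y\ge0$. Before it, $\gamma\hat V'\ge k\hat V^2+Y$, so the conditions $\hat V<0$ and $Y\ge Ad_0$ can persist only for a time $O(d_0/\sqrt A)$. Since $Y$ is Lipschitz and grows linearly up to an error $O(d_0)$, the time $s_b$ is finite and $Y(s_b)=O(d_0)$.

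After $s_b$ we have $Y\ge c(s-s_b)-Cd_0$ while $\hat V$ is small. The rescaled Riccati equation then shows that a second layer begins within a time $O(d_0)$, and that $\hat V=O(\gamma/d_0)$ until it does.

\paragraph{Return to rest.} On compact subintervals of $(S_0,S_2)$ we have $b\ge c$. Differentiating \eqref{prof} gives $|V'|\le C$ there. While $V<0$, we have $b\ge2k|V|$, and $Z=-U-\varphi(V)$ obeys
\[
Z'=|V|-b(Z+g)/\gamma .
\]
From shortly after $S_1$, it follows that $-2\vartheta\gamma\le Z\le\gamma/(2k)+2\vartheta\gamma$. In particular, $V'$ remains bounded.

Set $\mathsf u=kU/\gamma$, $\mathsf v=kV/\sqrt\gamma$ and $\mathsf t=s/\sqrt\gamma$. The bound on $Z$ keeps $U$ bounded below, so $\mathsf v$ reaches $-1$. It also shows that $\frac12+\zeta\le\mathsf u\le2+2\zeta$ at that moment, which we take as $\mathsf t=0$. On bounded sets, up to an error $O(\vartheta)+o(1)$,
\begin{equation}\label{inner}
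\mathsf u'=\mathsf v,\qquad\mathsf v'=-\mathsf u-2\zeta\mathsf v+\mathsf v^2 .
\end{equation}
For this system, $H=e^{-2\mathsf u}(\mathsf v^2-\mathsf u-\frac12)$ satisfies $H'=-4\zeta\mathsf v^2e^{-2\mathsf u}$. The initial point lies in a compact set $\{H\le-c\}$, which is attracted to the origin by LaSalle's principle. The origin is exponentially stable. Hence the perturbed solution stays bounded and eventually remains within $O(\vartheta)$ of it. Thus $|V'|\le C$ on $[S_1-c,\infty)$.

\paragraph{Fixed point.} Let $s_f$ be the first time at which $V=1/3$. Define
\[
d^\sharp=d+s_f,\qquad g_1^\sharp(s)=\beta\Delta_{d^\sharp}U(s+s_f)-\beta v_1(d^\sharp-|s|)_+ .
\]
We check that $(g_1^\sharp,d^\sharp)\in\mathcal K$.
\begin{itemize}
\item By \eqref{fire}, $d^\sharp/d_0=1+O(\vartheta)+o(1)$.
\item The oscillation of $V$ is below $5/4$. This gives the bounds $3\beta d_0$ and $4\beta$.
\item Locally uniformly, $U(s_f+d_0x)/d_0\to v_1x_+$. Also $U=O(\gamma e^{3x})$ on $x\le-2$. Hence $g_1^\sharp=o(d_0)e^{3s/d_0}$.
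\item On $[S_1,\infty)$ we have $|g_1^\sharp|\le Cd_0^2=o(\gamma)$.
\end{itemize}
The map is continuous because the crossing at $s_f$ is transversal. The Schauder--Tychonoff theorem gives a fixed point, for which $s_f=0$ and $g=\beta\Delta_dU$. Repeating the trigger argument with $g_1=o(d_0)e^{3x}$ gives $d/d_0-1=O((d/d_0-1)^2)+o(1)$, so $d/d_0\to1$. It also gives
\begin{equation}\label{pre}
V=o(\gamma/d)\,e^{3s/d_0}\qquad(s\le-2d).
\end{equation}

\paragraph{Wake.} With $d_1=d/\sqrt\gamma\to0$, the fixed point satisfies
\[
\mathsf u''+2\zeta\mathsf u'+\mathsf u-\beta\Delta_{d_1}\mathsf u=O(\mathsf v^2).
\]
Let $\mathcal N(\mathsf t)=\sup_{[\mathsf t,\infty)}|(\mathsf u,\mathsf v)|$. For large $\mathsf t$, variation of constants gives
\[
\mathcal N(\mathsf t+\ell)\le C\,(e^{-\kappa_0\ell}+\vartheta+d_1)\,\mathcal N(\mathsf t-1).
\]
Choosing $\ell$ large and then $\vartheta$ small yields $\mathcal N\le Ce^{-0.9\kappa_0\mathsf t}$, uniformly in $\gamma$.

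Now cut $\mathsf u$ off on the left and take its Laplace transform. The characteristic function is $z^2+2\zeta z+1-2\beta(\cosh d_1z-1)$. For small $c$, its only zeros in $-(1+c)\kappa_0\le\Re z\le0$ are simple and tend to $\lambda_0$ and $\bar\lambda_0$. Shifting the contour proves \eqref{wake}, with a remainder that is uniform in the scaled variables. Derivatives are estimated from the equation.

Along subsequences, the scaled leading coefficient therefore converges to that of a nonzero solution of \eqref{inner}. If $\zeta<1$, this coefficient is nonzero, because no nonzero orbit approaches a focus faster than its linear rate. If $\zeta>1$, the quantity $\mathsf r=\mathsf v+\mathsf u/\kappa_0$ is initially positive and satisfies $\mathsf r'=-\kappa_0\mathsf r+\mathsf v^2$. Then $e^{\kappa_0\mathsf t}\mathsf r$ has a positive limit. Since $\kappa_0<1$, so does $e^{\kappa_0\mathsf t}\mathsf u$, and $c_V<0$. \qed

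\section{The linearized lattice}\label{B}
In this appendix we prove Proposition~\ref{lin}. Use $x=s/d$, the space $\mathcal H=L^2(e^{-2x}dx)$ and $B=db/\gamma$. The inverse of $\gamma\partial_s^2+b\partial_s$ that decays at $-\infty$ has the positive kernel
\[
\mathcal G(x,r)=\frac{d^2}\gamma\int_r^x\exp\Big(-\int_r^tB\Big)dt,\qquad r<x .
\]
Let $x_f=0$, and let $x_b$ be the point of the second layer where $\hat V=1/3$. For $i=f,b$, define
\[
\psi_i(r)=\mathcal G(x_i+1,r),\qquad \Pi_iF=\mathbf 1_{x>x_i}\int_{-\infty}^{x_i}\psi_iF,\qquad\rho_i=\beta\int_{x_i-1}^{x_i}\psi_i .
\]

\paragraph{The kernel.} We claim that the $\Pi_i$ are uniformly bounded on $\mathcal H$ and that
\begin{equation}\label{rank}
\|\mathcal G-\Pi_f-\Pi_b\|_{\mathcal H\to\mathcal H}\to0 .
\end{equation}
Outside the layers, Appendix~\ref{A} shows that the negative part of $B$ is $o(1)$ plus a function with integral at most $C_R$. Since $d^2/\gamma\to0$, we get $\mathcal G=o(1)e^{(x-r)/4}$ when $[r,x]$ meets no layer.

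Within a layer, $(\log P)'=-b/\gamma+Y'/P$, and $\int|Y'|P^{-1}ds\le C\gamma\int P^{-2}d\hat V\le C$. Therefore
\begin{equation}\label{lay}
\exp\Big(-\int_r^tB\Big)\asymp\frac{P(t)}{P(r)},\qquad\mathcal G(x,r)\asymp\frac{d\,[\hat V(x)-\hat V(r)]}{P(r)}\le C .
\end{equation}
At the exit, the exponential is $O(\gamma^{-1/3})$. Then $B\ge cd/\gamma$ over an $x$-interval of length $c/d$. Later values of $t$ thus add only $o(1)e^{(x-r)/4}$ to $\mathcal G$.

Using one fixed $R$, we conclude that $\mathcal G\le Ce^{(x-r)/4}$ everywhere. For every large $R$, the kernel in \eqref{rank} is $o(1)e^{(x-r)/2}$ unless $r$ or $x$ lies in a layer. The layers have length $O(R^{-1})+o(1)$. The norm in \eqref{rank} is therefore at most $CR^{-1/2}+o(1)$, which proves the claim. Equation~\eqref{lay} also gives $\psi_f(-2)\ge c$.

\paragraph{Transfer across the jumps.} Differentiating the profile equation gives $\gamma V''+bV'=F_V$, where $F_V=-V+\beta\Delta_dV$. We have $V=\mathcal GF_V$ and $V\to v_1\mathbf 1_{x>0}$ in $\mathcal H$. By \eqref{rank}, $\rho_f\to1$.

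For the back, fix a small $\theta<v_2/\beta$. Let $x_0$ be the first point at which $V$ falls to $v_2+\theta$, so that $V'(x_0)\le0$. From $x_0$ to the second layer, $F_V<0$. On $(x_b-1,x_b)$, $F_V$ tends to $-v_2-\beta v_1$. Variation of constants from $x_0$ to $x_b+1$ gives
\[
v_1+\theta\ge(v_2+\beta v_1)\int_{x_b-1}^{x_b}\psi_b-o(1).
\]
Hence $0\le\rho_b\le1-c$.

\paragraph{Inversion in $\mathcal H$.} Consider $\mathcal G\mathcal LX=\tilde F$ for bounded sequences in $\mathcal H\times\mathbb R$. Replacing $\mathcal G$ by $\Pi_f+\Pi_b$ in the terms without derivatives, and $V$ by $v_1\mathbf 1_{x>0}$, changes the operator by $o(1)$. The resulting problem is solved by
\[
\xi_j=\tilde F_j+\theta_j\mathbf 1_{x>0}+\theta_j'\mathbf 1_{x>x_b},\qquad\theta_0=\theta_0'=0 .
\]
The phase condition determines $\theta_j$. The front equation then determines $e_j$, and the back equation determines $\theta_j'$:
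\[
\theta_j=\rho_f(\theta_{j-1}+v_1e_j)+O(\|\tilde F\|),\qquad
\theta_j'=\rho_b\theta_{j-1}'+O(e^{x_b}\|\tilde F\|).
\]
In each equation the $O$-term is linear in quantities already determined. Since $\|\mathbf 1_{x>x_b}\|\le e^{-x_b}$, the inverse is uniformly bounded. The exact problem is therefore invertible for small $\gamma$.

\paragraph{Decay.} Fix $\gamma$, let $F_j$ be bounded in $C_w^0$, and take $\tilde F=\mathcal GF$. The equation bounds $\xi_j$ in $C^2$ on compact sets, uniformly in $j$. On $x\le-2$, the operator $\mathcal G$ has small norm both in $\mathcal H$ and for functions bounded by $e^{3x/2}$. A contraction argument on this half-line gives the required decay ahead.

Behind the pulse, multiply $\xi_j$ by a cutoff supported where $b-b_0$ is sufficiently small, and return to the time $t=s+jd$. The result vanishes for early times. It solves a small perturbation of the linearized rest-state lattice, with a source $O(e^{-0.9\kappa(t-jd)})$.

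In the time $t/\sqrt\gamma$, the rest-state generator on $\ell^\infty$ is bounded and independent of $\gamma$. Its spectrum consists of roots of $z^2+2\zeta z+\varpi$ with $1\le\varpi\le1+4\beta$, so it lies in $\Re z\le-\kappa_0$. Conjugation by $e^{0.9\kappa dj}$ is a small perturbation, because $\kappa d\to0$. Duhamel's formula now gives $\xi_j=O(e^{-0.9\kappa s})$, with two derivatives.

Since $\mathcal L$ is tridiagonal in $j$, the weights in the statement perturb it by $O(\alpha)$. If $F$ is independent of $j$, then $X_{j+1}-X_j$ solves a problem with a source at $j=1$ only. It decays exponentially, and $\lim X_j$ solves the $j$-independent problem. For the same reason, a $j$-independent null vector must vanish.

\paragraph{The coefficient $\Gamma$.} Let $\xi=\mathcal GF_\lambda$ and $Z=\xi'+e^{\lambda s}$. Then
\[
\gamma Z'+bZ=(\gamma\lambda+b_0)e^{\lambda s}=O(\sqrt\gamma)\,e^{\lambda s}.
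\]
By \eqref{pre}, $\xi=o(d)e^{2x}$ on $x\le-2$, and $Z=1+o(1)$ at $x=-2$. We integrate from this point. Since $d$ and $\sqrt\gamma$ are $o(\gamma/d)$,
\[
\mathcal GF_\lambda=\frac\gamma d\,[\psi_f(-2)\mathbf 1_{x>0}+o(1)]\quad\text{in }\mathcal H .
\]
On the other hand, $\mathcal G\mathcal L$ maps the constant sequence $(0,1)$ to $-v_1\mathbf 1_{x>0}+o(1)$. Thus $\Gamma=\gamma[\psi_f(-2)+o(1)]/(v_1d)$, which has positive real part. \qed

\section{Superposition of infinitely many pulses}\label{C}
In this appendix we prove Proposition~\ref{kin}. Constants may depend on $\gamma$ and $J_2$, but not on $T$.

The rest state is exponentially stable. After decreasing $\alpha$, a contraction argument gives a solution $\sigma_j$ of \eqref{lat} with boundary value $\sigma_0$ and $\|\sigma_j\|_{C^2}\le C\delta e^{-2\alpha j}$ for $j\ge1$. We seek
\[
u_j=\sigma_j+\sum_n(U+\xi_j^n)(t-t_j^n),\qquad t_j^n=t_{j-1}^n+d+e_j^n .
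\]
At a given unit, let $v^n$ be the velocity of the $n$th term, and put $v=\sum v^n$. As $\varphi$ is cubic,
\[
\varphi(v+\dot\sigma)=\varphi(\dot\sigma)+\sum_n\varphi(v^n)+\mathcal C+\dot\sigma\,\Theta\sum_nv^n .
\]
Here $\Theta$ is affine in $v+\dot\sigma$, and every monomial of $\mathcal C$ involves at least two different pulses.

Let $\chi$ be a smooth step from $0$ to $1$ on $[0,1]$. Choose $s_c>0$ with $w(-s_c)=p^{1.2}$. Then $s_c\le T/10$, since $\kappa d$ is small. The functions $\chi^n=\chi(t-t^n_j+s_c)-\chi(t-t^{n+1}_j+s_c)$ sum to one. It therefore suffices to solve, for each $n$,
\begin{equation}\label{glue}
\mathcal LX^n+\mathcal Q(X^n)+\chi^n\mathcal C+\dot\sigma\,\Theta v^n=0 .
\end{equation}
The term $\mathcal Q$ collects the Taylor remainders of $\varphi$ and of the shifts. It vanishes at zero and has Lipschitz constant $O(\sup\|X\|)$. In \eqref{glue}, we place the other pulses relative to pulse $n$ by using the truncated intervals $\hat I$.

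\paragraph{Interaction terms.} Let $w^m$ be the weight centered on pulse $m$. On the support of $\chi^n$,
\[
w^n\ge cp^{1.2},\qquad w^{n-1}\le Cp^{0.81},\qquad w^{n+1}\le Cp^{1.2}.
\]
Each further step away from $n$ gains a factor $Cp^{0.9}$. Moreover, $w^{n-1}w^{n+1}\le Cp^{1.2}w^n$, as one sees separately before and after the firing of pulse $n$.

Consequently, in $C_w^0$, the monomials of $\chi^n\mathcal C$ involving only pulses $n-1$ and $n$ are $O(p^{0.8})$. All others are $O(p^{1.2})$, with geometric decay in their distance from $n$. The same bounds hold for the Lipschitz constants in $X$ and $\hat I$. The dependence on any interval other than $\hat I^n$ is $O(p^{1.2})$, including the dependence through $\chi^n$.

\paragraph{Existence.} After applying $\mathcal L^{-1}$, Eq.~\eqref{glue} defines a self-map of the ball $\sup\|X_j^n\|\le C\delta_1$, where $\delta_1=\delta+p^{0.8}$. A change of size one in the norm $\sup e^{-\alpha j}\|X_j^n\|$ changes $t_j^n$ by $O(e^{\alpha j})$. The map is thus a contraction in this norm, with constant $O(\delta_1)$. The iteration gives measurability, and uniqueness gives the stated symmetries.

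\paragraph{Uniform trains.} For $\sigma=0$ and a constant interval $I$, the same argument gives a solution $\bar X(I)=O(p^{0.8})$ that is independent of $j$ and $n$. By the interaction bounds and \eqref{wake},
\[
\mathcal L\bar X=-\chi(s+s_c)(b-b_0)V(s+I)+O(p^{1.2})=\Re(c_Ve^{\lambda I}F_\lambda)+o(p).
\]
These estimates hold with any fixed number of $s$-derivatives, since $\mathcal L^{-1}$ maps $C_w^r$ to $C_w^{r+2}\times\mathbb R$. Each derivative in $I$ or $e$ costs one $s$-derivative. Taking difference quotients therefore shows that the expansion can be differentiated twice in $I$. Set $f(y)=\bar e(T+y)/p$. Proposition~\ref{lin} gives $f\to f_\infty$ in $C^2(J_2)$.

\paragraph{Local comparison.} Fix $(j_0,n_0)$, and put $I_*=\hat I_{j_0}^{n_0}$ and $Y=X-\bar X(I_*)$. Let $\|\cdot\|_*$ be the supremum norm with weight $e^{-2\alpha(|j-j_0|+|n-n_0|)}$. The boundary mismatch and the terms containing $\sigma$ have norm at most $E_0=C\delta_1e^{-2\alpha j_0}$. Subtracting the equations, first for all $n$ and then for $n=n_0$, gives
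\begin{align*}
\|Y\|_*&\le Cp^{0.8}\|\hat I-I_*\|_*+CE_0,\\
\|Y^{n_0}\|_*&\le Cp^{0.8}\big(\|Y\|_*+\|\hat I^{n_0}-I_*\|_*\big)+Cp^{1.2}\|\hat I-I_*\|_*+CE_0 .
\end{align*}
The first inequality proves \eqref{shape} and \eqref{k1}. Next, sum the identity $I_j^n-I_{j-1}^n=e_j^n-e_j^{n-1}$ starting from $j_0$. This yields
\[
\|\hat I^{n_0}-I_*\|_*\le C\|Y\|_*,\qquad\|\hat I-I_*\|_*\le CM_{j_0}^{n_0}+C\|Y\|_* .
\]
Hence $\|Y\|_*\le Cp^{0.8}M_{j_0}^{n_0}+CE_0$, and then $\|Y^{n_0}\|_*\le Cp^{1.2}M_{j_0}^{n_0}+CE_0$. The component $e_{j_0+1}^{n_0}$ gives \eqref{k2}. \qed

\section{Weighted entropy estimates}\label{D}
In this appendix we prove Lemma~\ref{HL} and the related estimates used in Sec.~\ref{S3}.

Let $\bar h(\tau,x)$ solve $\bar h_\tau=f(\bar h_x)$. Assume that $\bar y=\bar h_x$ lies in $J_2$ and is Lipschitz in $(\tau,x)$, with a bounded local constant $\varsigma(\tau)$. Put
\[
z^n=y^n-\bar y(\tau,n),\qquad\Psi^n=h^n-\bar h(\tau,n),\qquad G^n=\exp(\Lambda\Psi^n-\varsigma_0|n-n_1|).
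\]
Here $0\le\varsigma_0\le\min\{\varsigma,\alpha/4\}$ and $0\le\Lambda\le\Lambda_0$, with $\Lambda_0$ a small constant. In each application $G$ decays exponentially in $|n|$. We claim that
\begin{align}
\frac d{d\tau}\sum Gz^2&\le-c\sum G\,[(\nabla y)^2+\Lambda z^4]+C\sum G\,[\varsigma|z|+\varsigma^2+e^{-\tau}],\label{E1}\\
\frac d{d\tau}\sum G&\le C\sum G\,[z^2+|\nabla y|+\varsigma+e^{-\tau}].\label{E2}
\end{align}

The weight satisfies $\dot G=\Lambda G[f(y)-f(\bar y)+r]$ and
\begin{equation}\label{ratio}
G^{n+1}/G^n-1=\Lambda z^n+O\big(\Lambda^2(z^n)^2+\Lambda|\nabla y^{n+1}|+\varsigma\big).
\end{equation}
Also $G^n\le e^{\alpha|n-m|/2}G^m$. By \eqref{ode}, therefore,
\begin{equation}\label{rG}
\sum G|r|^i\le C\varepsilon^i\sum G(|\nabla y|^i+e^{-\tau}),\qquad i=1,2 .
\end{equation}
Differentiate $\frac12\sum Gz^2$, use \eqref{id}, and sum by parts. The integral in \eqref{id} contributes at most $-c\sum G(\nabla y)^2$. The terms of first order in $\Lambda$ combine, by the error formula for the trapezoidal rule, to
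\[
\Lambda Gz\Big[\frac z2\big(f(y)-f(\bar y)\big)-Q(y,\bar y)\Big]
=\Lambda Gz\Big[\int_{\bar y}^yf-\frac z2\big(f(y)+f(\bar y)\big)\Big]\le-c\Lambda Gz^4 .
\]
The remaining terms are bounded by
\[
C\sum G\,\big[\Lambda^2z^4+\Lambda z^2|\nabla y^{n+1}|+\varsigma|z|+\varsigma^2+|r|(|\nabla y^{n+1}|+\Lambda z^2+\varsigma)\big].
\]
For small $\Lambda_0$ and $\varepsilon$, Young's inequality and \eqref{rG} give \eqref{E1}. For \eqref{E2}, write $f(y)-f(\bar y)=f'(\bar y)z+O(z^2)$, substitute for $\Lambda z$ from \eqref{ratio}, and sum by parts.

\paragraph{Upper bound.} Let $\tau_1=\tau_0+L$ and $\ell=\tau_1+1-\tau$. Choose
\[
\bar h=(S_Lh(\tau_0))^{n_1}+\ell f^*\Big(\frac{x-n_1}\ell\Big),\qquad\varsigma=\frac C\ell,\quad\varsigma_0=0,\quad\Lambda=\Lambda_0 .
\]
At $\tau_0$ we have $\Psi^n\le\min\{C,\,CL-\eta|n-n_1|\}$, so $\sum G\le CL$. Set $\theta=\ell^{-2/3}+e^{-\tau/2}$ and $\mathcal E=\sum G(z^2+\theta)$. Each of $\dot\theta$, $\varsigma^{4/3}$ and $e^{-\tau}$ is at most $C\theta^2$. Equations \eqref{E1} and \eqref{E2}, with Young's inequality, give
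\[
\dot{\mathcal E}\le C\theta^2\sum G\le C\theta\,\mathcal E .
\]
Thus $G^{n_1}(\tau_1)\le\mathcal E(\tau_1)\le CL\exp(CL^{1/3})$. Taking logarithms proves the upper bound.

\paragraph{Lower bound.} Let $\nu\in f'(J_2)$, so that $\nu<0$. Let $\pi^n(\tau)$ be the probability that a Poisson variable of mean $|\nu|(\tau_1-\tau)$ equals $n_1-n$. Then
\[
\frac d{d\tau}\sum\pi h=\sum\pi\,[f(y)-\nu y+r]\ge-f^*(\nu)-\sum\pi|r|,
\]
and therefore
\begin{equation}\label{poi}
h^{n_1}(\tau_1)\ge\sum_n\pi^n(\tau_0)h^n(\tau_0)-Lf^*(\nu)-\int_{\tau_0}^{\tau_1}\sum\pi|r|\,d\tau .
\end{equation}
The first term equals $h^m(\tau_0)+O(\sqrt L)$ for $m=n_1+\nu L+O(1)$.

To bound the last term, apply \eqref{E1} with affine $\bar h$, $\Lambda=0$ and $\varsigma=\varsigma_0=1/L$. Together with \eqref{rG}, this gives $\int\sum Gr^2\le CL$. Moreover,
\[
\sum\pi^2/G\le(\max\pi)\sum\pi/G\le C(1+\tau_1-\tau)^{-1/2}.
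\]
By the Cauchy--Schwarz inequality, the last term of \eqref{poi} is $O(L^{3/4})$. Finally, since $y\in J_1$, the supremum defining $S_L$ is attained with $(m-n_1)/L$ within $1/L$ of $f'(J_2)$. Optimizing over $\nu$ proves the lower bound. \qed

\end{document}
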